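\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pset}{\mathcal{P}}
\newcommand{\Means}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dc}{\operatorname{dc}_{\mu}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\setenumerate{label=\textup{(\roman*)}}

\newcommand{\ThmExist}{%
There is a CCM on each group $G$.}

\newcommand{\ThmMain}{%
For any group $G$ and any CCM $\mu$ on $G$, the number $\dc(G)$ is positive
exactly when $G$ is finite-by-abelian-by-finite. It is always rational, and all
CCMs on $G$ give it the same value.}

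\title[Coset correct means and commuting pairs]{Coset correct means and commuting
pairs: a short proof of the Martino--Valiunas theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finitely additive probability mean on a group is \emph{coset correct} if each
coset of a subgroup of index $n \leq \infty$ has weight $1/n$. Martino and
Valiunas proved that such means always exist, and that the resulting probability
that two elements commute is rational, is the same for all such means, and is
positive exactly for finite-by-abelian-by-finite groups.

We give a short proof of these statements, using only elementary group theory and,
for existence, Tychonoff's theorem. The proof also expresses the probability by a
formula in the orders and indices of finitely many subgroups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to give a simpler proof of the main theorem of Martino
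and Valiunas \cite{MV}, on the probability that two elements of an arbitrary group
commute.

In a finite group $G$, a fixed element $x$ commutes with a random element with
probability $1/[G:C_G(x)]$, so the probability that two random elements commute is
the average of these reciprocals. To repeat this computation in an infinite group,
one needs a way of averaging that sees the index of a subgroup. The following
notion was introduced in \cite{MV} for this purpose. Throughout, $1/\infty = 0$.

\begin{defn}
A \emph{mean} on a group $G$ is a finitely additive function
$\mu\colon \Pset(G) \to [0,1]$ with $\mu(G)=1$. It is a \emph{coset correct mean},
or \emph{CCM}, if $\mu(gH) = 1/[G:H]$ whenever $g \in G$ and $H \leq G$.
\end{defn}

A CCM need not be invariant under translation, and so its existence does not
require amenability.

\begin{thm}[{\cite[Theorem~1.3]{MV}; see Theorem~\ref{thm:exist}}]
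\label{thm:exist-intro}
\ThmExist
\end{thm}

Given a CCM $\mu$, the \emph{degree of commutativity} $\dc(G)$ is the weight of
$\{(x,y) \in G^2 : xy=yx\}$ under the product mean, which is defined by integrating
first in $y$ and then in $x$ \cite[Section~4]{MV}. That is,
\begin{equation} \label{eq:dc}
\dc(G) = \int \mu(C_G(x)) \dmu(x) = \int \frac{1}{|x^G|} \dmu(x),
\end{equation}
where $x^G$ is the conjugacy class of $x$. The main theorem is as follows.

\begin{thm}[{\cite[Theorem~1.4]{MV}; see Theorem~\ref{thm:main}}]
\label{thm:main-intro}
\ThmMain
\end{thm}

Our proof has three steps. Let $F$ be the subgroup of elements of $G$ with finitely
many conjugates, and suppose that $\dc(G)>0$.
\begin{enumerate}
\item A union bound over centralisers shows that $F$ has finite index and that its
conjugacy classes have bounded size.
\item The stabiliser, under multiplication, of a largest class of $F$ is a finite
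normal subgroup $N$ such that the centre $Z/N$ of $F/N$ has finite index. Hence $G$
is finite-by-abelian-by-finite, or \emph{FAF}.
\item If we replace $N$ by a smallest subgroup with these properties, then
$x^Z = xN$ for almost every $x \in F$. Counting the cosets of $Z$ that meet
$C_G(x)$ then evaluates \eqref{eq:dc} in terms that do not involve $\mu$.
\end{enumerate}

\subsection*{Results in the literature}

For finite groups, the structure theorem is due to P.~M.~Neumann \cite{PMN}. He
finds a large subgroup with bounded conjugacy classes and applies B.~H.~Neumann's
theorem \cite{BHN} that such a group has finite derived subgroup. Tointon
\cite{Tointon} extended this argument to amenable groups, using translation
invariance to bound the classes, and proved independence of the method of averaging
for finitely generated groups. Palac\'in \cite{Palacin} also reaches the FAF
conclusion through the subgroup $F$, in a model-theoretic setting.

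Since translation invariance is unavailable for CCMs, the proof in
\cite[Section~5]{MV} takes another route. It passes to a residually finite
quotient, applies inequalities of Gallagher \cite{Gallagher} and Gustafson
\cite{Gustafson}, reduces to nilpotent groups of class two, and treats those by a
double induction. Steps (i) and (ii) replace all of this, and restore the outline
of P.~M.~Neumann's proof. The counting in step (i) adapts an argument used in
\cite[Corollary~8.2]{MV} for invariant means on $G^2$, and is in the spirit of the
symmetry of almost centralisers \cite{Hempel}. The conclusion of step (ii) is a
known consequence of B.~H.~Neumann's theorem, and its opening move is taken from
the usual proof of that theorem \cite[14.5.11]{Robinson}. Passing to the stabiliser
of the class finishes the argument at once, so we do not need the theorem itself.

For rationality and independence, \cite[Section~6]{MV} develops the Boolean ring
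generated by cosets and shows that each level set of $x \mapsto |x^G|$ belongs to
it. Step (iii) avoids this exact description by discarding a null set. The
commutator homomorphisms and the subgroups $L_M$ that we use there have
counterparts in \cite[Lemma~6.7]{MV}; the simplification comes from the minimal
choice of $N$. Our formula is close to a computation of Eberhard
\cite[Section~3]{Eberhard}, who uses characters and cosets of the second centre to
write the commuting probability of a finite group as a sum of reciprocals. For
compact groups, a formula in terms of $F$ was given by Abdollahi and Soleimani
Malekan \cite{AS}.

Finally, the constructions of CCMs in \cite{MV} rest either on B.~H.~Neumann's
covering lemma \cite{BHN} or on Tointon's estimates for random walks. We keep the
idea of using a random walk, but need no estimates. Two standard devices suffice:
Krylov--Bogolyubov averaging, and the maximum principle for stationary measures on
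a discrete set (compare \cite[Lemma~8.3]{BQ}).

\subsection*{Structure of the paper}

Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:exist} proves
Theorem~\ref{thm:exist-intro}. The proof of Theorem~\ref{thm:main-intro} is
independent of that section: steps (i) and (ii) occupy Section~\ref{sec:structure},
and step (iii) is in Section~\ref{sec:value}. None of the results cited above is
used in the proofs. We do not revisit the other theorems of \cite{MV}.

\section{Preliminaries}
\label{sec:prelims}

\subsection*{Means}

Every bounded function $G \to \mathbb{R}$ is a uniform limit of functions with
finitely many values, so it can be integrated against a mean $\mu$. The integral is
linear and monotone, and $\int \one_A \dmu = \mu(A)$. In particular, two bounded
functions have the same integral if they agree outside a set $E$ with $\mu(E)=0$.

\subsection*{Conjugacy classes}

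We write $x^y = y^{-1}xy$ and $[x,y] = x^{-1}x^y$, and $x^S = \{x^s : s \in S\}$
for a subset $S$. Given a group $G$, put
\[
X_n = \{ x \in G : |x^G| \leq n \}
\qquad\text{and}\qquad
F = \bigcup_{n \geq 1} X_n .
\]
Each $X_n$ is closed under inversion and conjugation, and
$X_mX_n \subseteq X_{mn}$ because $(xy)^G \subseteq x^Gy^G$. Thus $F$ is a normal
subgroup, the \emph{FC-centre} of $G$. Note that in a group whose classes are all
finite, such as $F$, the centraliser of any finite subset has finite index.

\subsection*{FAF groups}

We use the following description: $G$ is FAF if and only if it has a finite index
subgroup $H$ whose derived subgroup $H'$ is finite. Indeed, either bracketing of
``finite-by-abelian-by-finite'' provides such an $H$. Conversely, if $K$ is the
normal core of such an $H$, then the normal series $1 \leq K' \leq K \leq G$ has
finite, abelian and finite factors, in that order.

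\section{Existence of coset correct means}
\label{sec:exist}

We first make a mean invariant on cosets under finitely many translations, and then
appeal to compactness.

\begin{thm} \label{thm:exist}
\ThmExist
\end{thm}

\begin{proof}
The means on $G$ form a non-empty closed subset $\Means$ of the compact space
$[0,1]^{\Pset(G)}$. For a finite set $S = S^{-1} \subseteq G$ containing $1$, let
$\Means_S$ be the closed set of those $\mu \in \Means$ with $\mu(sB) = \mu(B)$ for
all $s \in S$ and all left cosets $B$ of subgroups of $G$. We claim that
$\Means_S \neq \varnothing$.

Define a continuous affine map $P\colon \Means \to \Means$ by
$(P\nu)(A) = \frac{1}{|S|}\sum_{s \in S} \nu(sA)$. For any $\nu \in \Means$, the
averages $\nu_n = \frac1n \sum_{i=0}^{n-1} P^i\nu$ satisfy
$|(P\nu_n)(A) - \nu_n(A)| \leq 1/n$ for all $A \subseteq G$. Hence a cluster point
$\mu$ of $(\nu_n)$ satisfies $P\mu = \mu$.

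Fix $H \leq G$, and call a left coset $B$ of $H$ \emph{bad} if
$\mu(sB) \neq \mu(B)$ for some $s \in S$. The cosets are disjoint, so for each
$\varepsilon>0$ only finitely many have weight above $\varepsilon$. Therefore, if
bad cosets exist, there is one of greatest weight, say $B$. As $\mu(B)$ is the
average of the numbers $\mu(sB)$, which are not all equal to it, we have
$\mu(sB) > \mu(B)$ for some $s \in S$. But then $sB$ is bad too, since
$s^{-1} \in S$, and this contradicts the choice of $B$. So $\mu \in \Means_S$,
proving the claim.

Since $\Means_S \cap \Means_{S'} = \Means_{S \cup S'}$, compactness gives a mean
lying in every $\Means_S$. It assigns the same weight to all left cosets of any
subgroup $H$, and by finite additivity this weight is $1/[G:H]$.
\end{proof}

\section{From a positive degree of commutativity to FAF}
\label{sec:structure}

\subsection*{The FC-centre}

The only sets whose weight we need to know in the first step are centralisers. This
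is why translation invariance can be dispensed with.

\begin{lem} \label{lem:fc}
Let $\mu$ be a CCM on $G$ with $\dc(G)>0$. Then $[G:F] < \infty$, and $F = X_n$ for
some $n$.
\end{lem}

\begin{proof}
Choose a positive integer $k$, and then a positive integer $m$, so that
$1/k + k^2/m < \dc(G)$. Call a sequence $h_1,\ldots,h_r$ in $G$ \emph{separated} if
$h_jh_i^{-1} \notin X_m$ whenever $i<j$.

Suppose that $h_1,\ldots,h_k$ is separated, and let
$Y = \bigcup_{i<j} C_G(h_jh_i^{-1})$. Each of these centralisers has index greater
than $m$, so $\mu(Y) \leq k^2/m$. If $x \notin Y$, then the conjugates
$x^{h_1},\ldots,x^{h_k}$ are distinct. Hence $1/|x^G| \leq 1/k + \one_Y(x)$ for all
$x \in G$, and integrating gives $\dc(G) \leq 1/k + k^2/m$, a contradiction.

There is thus a longest separated sequence $h_1,\ldots,h_r$, with $r<k$. No element
of $G$ can be appended to it, which means that
\[
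G = X_mh_1 \cup \cdots \cup X_mh_r .
\]
As $X_m \subseteq F$, we get $[G:F] \leq r$. Moreover, $X_mh_i$ meets $F$ only if
$h_i \in F$. Choosing $\ell$ so that $X_\ell$ contains all such $h_i$, we obtain
$F \subseteq X_mX_\ell \subseteq X_{m\ell}$, as required.
\end{proof}

\subsection*{A largest conjugacy class}

The second step is purely algebraic.

\begin{defn}
A subgroup $N$ of a group $F$ is \emph{admissible} if it is finite and normal, and
the centre of $F/N$ has finite index in $F/N$.
\end{defn}

Thus a finite normal subgroup $N$ is admissible exactly when some finite index
subgroup of $F$ has central image in $F/N$.

\begin{lem} \label{lem:class}
A group $F$ whose conjugacy classes have bounded finite size has an admissible
subgroup.
\end{lem}

\begin{proof}
Let $A = a^F = \{a^{b_1},\ldots,a^{b_n}\}$ be a class of the largest size, and put
\[
N = \{ g \in F : gA = A \}
\qquad\text{and}\qquad
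C = C_F(b_1,\ldots,b_n).
\]
The subgroup $N$ is finite because $Na \subseteq A$, and normal because $A$ is
invariant under conjugation. The subgroup $C$ has finite index.

Let $c \in C$. Then $(ca)^{b_i} = ca^{b_i}$ for each $i$, so $cA \subseteq (ca)^F$.
No class is larger than $A$, and therefore $cA = (ca)^F$. In particular, $cA$ is
invariant under conjugation: for every $y \in F$ we have $cA = (cA)^y = c^yA$, that
is, $[c,y] \in N$. Hence $C$ has central image in $F/N$.
\end{proof}

\begin{prop} \label{prop:faf}
Let $\mu$ be a CCM on $G$. Then $\dc(G)>0$ if and only if $G$ is FAF.
\end{prop}

\begin{proof}
Suppose that $\dc(G)>0$. By Lemmas~\ref{lem:fc} and~\ref{lem:class}, the FC-centre
$F$ has finite index in $G$ and has an admissible subgroup $N$. Let $Z/N$ be the
centre of $F/N$. Then $[G:Z] < \infty$ and $Z' \leq N$, so $G$ is FAF.

Conversely, let $H \leq G$ have finite index, with $H'$ finite. For $x \in H$ we
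have $x^H \subseteq xH'$, and so $|x^G| \leq [G:C_H(x)] \leq [G:H]\,|H'|$. Since
$\mu(H) = 1/[G:H]$, it follows from \eqref{eq:dc} that
$\dc(G) \geq 1/([G:H]^2\,|H'|) > 0$.
\end{proof}

\section{The value of the degree of commutativity}
\label{sec:value}

\subsection*{A smallest admissible subgroup}

If $Z/N$ is the centre of $F/N$, then $x^Z \subseteq xN$ for all $x \in F$. We show
that equality almost always holds once $N$ is as small as possible.

\begin{lem} \label{lem:minimal}
Let $F$ be a group whose conjugacy classes are finite, let $N$ be an admissible
subgroup of least order, and let $Z/N$ be the centre of $F/N$. Then there is a
finite union $E$ of infinite index subgroups of $F$ such that $x^Z = xN$ for all
$x \in F - E$.
\end{lem}

\begin{proof}
We first check that $N$ is central in $F$. Given $y \in F$, the subgroup
$K = C_F(y^F)$ is normal and of finite index. Since $[Z \cap K, F] \leq N \cap K$,
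the subgroup $N \cap K$ is admissible. By minimality $N \leq K$, so $N$ commutes
with $y$.

Now for $x \in F$ and $z,w \in Z$ we have $[x,zw] = [x,w][x,z]^w = [x,z][x,w]$.
Thus $z \mapsto [x,z]$ is a homomorphism $Z \to N$. Writing $M_x$ for its image, we
have $x^Z = xM_x$.

Each proper subgroup $M$ of $N$ is central, hence normal, in $F$. The set
\[
L_M = \{ x \in F : M_x \leq M \}
\]
is a subgroup, being the preimage of the centraliser of $Z/M$ in $F/M$. Suppose
that it has finite index, so that $F = RL_M$ for a finite set $R$. Then
$Z \cap C_F(R)$ has finite index in $F$, and modulo $M$ it commutes with both $R$
and $L_M$, hence with all of $F$. This makes $M$ admissible, contrary to
minimality.

So every $L_M$ has infinite index, and we let $E$ be their union. If $M_x \neq N$
then $x \in L_{M_x} \subseteq E$, which completes the proof.
\end{proof}

\subsection*{Counting cosets}

Suppose that $\dc(G)>0$ for some CCM $\mu$. By Lemmas~\ref{lem:fc}
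and~\ref{lem:class}, the FC-centre $F$ has finite index and has an admissible
subgroup. Fix one of least order, $N$, let $Z/N$ be the centre of $F/N$, and let
$T$ be a left transversal of $Z$ in $G$; note that $T$ is finite. For $t \in T$,
put
\[
D_t = \{ x \in F : x^tN = xN \}.
\]
This is a subgroup, because it is the set on which two homomorphisms $F \to F/N$
agree. None of these objects depends on $\mu$.

\begin{prop} \label{prop:formula}
With this notation, every CCM $\mu$ on $G$ satisfies
\[
\dc(G) = \frac{1}{|N|\,[G:Z]} \sum_{t \in T} \frac{1}{[G:D_t]}.
\]
\end{prop}

\begin{proof}
Let $E$ be given by Lemma~\ref{lem:minimal}, so that $\mu(E)=0$. Since
$\mu(D_t) = 1/[G:D_t]$, the formula follows by integration once we show that
\begin{equation} \label{eq:pointwise}
\mu(C_G(x)) = \frac{1}{|N|\,[G:Z]} \sum_{t \in T} \one_{D_t}(x)
\qquad\text{for all } x \in G - E.
\end{equation}

If $x \notin F$, both sides vanish. If $x \in F - E$, then $x^Z = xN$, so $C_Z(x)$
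has index $|N|$ in $Z$. Moreover, for $t \in T$,
\[
tZ \cap C_G(x) \neq \varnothing
\iff x^{tz} = x \text{ for some } z \in Z
\iff x^t \in x^Z
\iff x \in D_t .
\]
When this intersection is non-empty it is a left coset of $C_Z(x)$, and so has
weight $1/(|N|\,[G:Z])$. Summing over $t \in T$ gives \eqref{eq:pointwise}.
\end{proof}

\begin{thm} \label{thm:main}
\ThmMain
\end{thm}

\begin{proof}
The first assertion is Proposition~\ref{prop:faf}. If $G$ is not FAF, it gives
$\dc(G)=0$ for every CCM $\mu$. If $G$ is FAF, then $\dc(G)>0$, so
Proposition~\ref{prop:formula} applies, and the right hand side of its formula is a
rational number that does not involve $\mu$.
\end{proof}

\begin{ex}
For a finite group, $N$ is trivial, $Z$ is the centre and $D_t = C_G(t)$, so the
formula is the average of $1/|x^G|$ with which we began. For the infinite dihedral
group, $N$ is trivial and $Z = F$ is the translation subgroup. The two subgroups
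$D_t$ are $F$ and $\{1\}$, giving $\dc(G) = 1/4$. For an infinite extraspecial
$p$-group, we have $|N|=p$ and $Z=F=G$, giving $\dc(G) = 1/p$.
\end{ex}

\begin{thebibliography}{Neu89}

\bibitem[AS21]{AS}
A.~Abdollahi and M.~Soleimani Malekan, \emph{Commuting probability of compact
groups}, arXiv:2103.11336.

\bibitem[BQ11]{BQ}
Y.~Benoist and J.-F.~Quint, \emph{Mesures stationnaires et ferm\'es invariants des
espaces homog\`enes}, Ann. of Math. (2) \textbf{174} (2011), 1111--1162; English
translation by B.~Weiss, arXiv:1610.05912.

\bibitem[Ebe15]{Eberhard}
S.~Eberhard, \emph{Commuting probabilities of finite groups}, Bull. Lond. Math.
Soc. \textbf{47} (2015), 796--808.

\bibitem[Gal70]{Gallagher}
P.~X. Gallagher, \emph{The number of conjugacy classes in a finite group}, Math. Z.
\textbf{118} (1970), 175--179.

\bibitem[Gus73]{Gustafson}
W.~H. Gustafson, \emph{What is the probability that two group elements commute?},
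Amer. Math. Monthly \textbf{80} (1973), 1031--1034.

\bibitem[Hem15]{Hempel}
N.~Hempel, \emph{Almost group theory}, arXiv:1509.09087.

\bibitem[MV25]{MV}
A.~Martino and M.~Valiunas, \emph{Coset correct means on groups and the probability
that two elements commute}, arXiv:2511.20787.

\bibitem[Neu54]{BHN}
B.~H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc.
\textbf{29} (1954), 236--248.

\bibitem[Neu89]{PMN}
P.~M. Neumann, \emph{Two combinatorial problems in group theory}, Bull. London
Math. Soc. \textbf{21} (1989), 456--458.

\bibitem[Pal20]{Palacin}
D.~Palac\'in, \emph{Probabilistically-like nilpotent groups}, arXiv:2001.00544.

\bibitem[Rob96]{Robinson}
D.~J.~S. Robinson, \emph{A course in the theory of groups}, second ed., Graduate
Texts in Mathematics, vol.~80, Springer, 1996.

\bibitem[Toi20]{Tointon}
M.~C.~H. Tointon, \emph{Commuting probabilities of infinite groups}, J. Lond. Math.
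Soc. (2) \textbf{101} (2020), 1280--1297.

\end{thebibliography}

\end{document}
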